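\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On cyclic cubic fields of bounded regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of cyclic cubic fields with regulator at most $(\log X)^2$ is $X + O(X^{0.801})$, and that all but $O(X^{0.801})$ of them are simplest cubic fields in the sense of Shanks. We also obtain an asymptotic formula for the number of abelian cubic polynomials $T^3 - aT^2 + bT - 1$ of bounded height. As consequences, we establish analogues for cyclic cubic fields of Sarnak's theorem on mean class numbers and of Hooley's theorem on small fundamental units.
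\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Gauss observed, and Siegel \cite{Sie} proved, that the product of the class number and the regulator of a real quadratic order behaves regularly on average over the discriminant. The two factors are much harder to study separately. Sarnak \cite{Sar} found that the class number alone can be averaged if the orders are arranged by \emph{regulator}. His theorem was extended to real quadratic fields by Raulf \cite{Rau}, and to complex cubic orders by Deitmar and Hoffmann \cite{Dei1, DH}. \\

In all of these results the unit group has rank one, so that ordering by regulator amounts to ordering units by size. In higher rank the prime geodesic theorem \cite{Dei2} still counts units by size, and keeps the regulator as a weight. Even the number of fields of bounded regulator is then difficult to determine. We know of no asymptotic formula for it in the literature, for any Galois group and any signature of unit rank at least two. \\

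The smallest Galois group for which this problem arises is $C_3$. For a cyclic cubic field $K$ we denote the conductor, class number and regulator by $f_K, h_K, R_K$, and we put
\[\cN(X) = \#\{K \text{ cyclic cubic} : R_K \leq (\log X)^2\}.\]
The standard examples with small regulator are the \emph{simplest cubic fields} $K_n$ of Shanks \cite{Sha}, generated by the roots of
\begin{equation} \label{shanks} S_n(T) = T^3 - nT^2 - (n+3)T - 1, \quad n \in \bZ. \end{equation}
Our main result is that they account for almost everything. Throughout the paper
\[\theta = \frac{5}{\sqrt{39}} = 0.8006\ldots.\]

\begin{theorem} \label{main} For $X \geq 2$ and $\ep > 0$ we have
\[\cN(X) = X + O_\ep\left(X^{\theta + \ep}\right).\]
For all but $O_\ep(X^{\theta+\ep})$ of the fields counted, the unit group is generated by $-1$ and the roots of one of the polynomials (\ref{shanks}).
\end{theorem}

Other one-parameter families of cyclic cubic fields with explicit units were studied by Washington \cite{Was} and Kishi \cite{Kis}, and Balady \cite{Bal} gave a procedure that generates infinitely many such families. Theorem \ref{main} bounds all of them at once, together with the fields that belong to no family. It also shows that the statistics depend strongly on the ordering. For example, $100\%$ of cyclic cubic fields ordered by regulator have units of every signature, because the roots of $S_n$ are not all of one sign. When the fields are ordered by conductor, Breen, Varma and Voight \cite{BVV} predict that a positive proportion do not. \\

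The units of norm one in a cyclic cubic field, other than $1$, are the roots of polynomials
\[F_{a,b}(T) = T^3 - aT^2 + bT - 1, \quad a, b \in \bZ,\]
which are \emph{abelian}, meaning that they are irreducible and that the discriminant
\begin{equation} \label{disc} \Delta(a,b) = a^2b^2 + 18ab - 4a^3 - 4b^3 - 27 \end{equation}
is a square. We must therefore count integral points on the surface $w^2 = \Delta(a,b)$, whose geometry is discussed in the appendix to \cite{BVV}, written with Elkies. The polynomials (\ref{shanks}) are those on the line $a + b + 3 = 0$. For the box height we obtain the following.

\begin{theorem} \label{box} Let $\cH(X)$ be the number of abelian $F_{a,b}$ with $|a|, |b| \leq X$. For every $\ep > 0$ and all large $X$ we have
\[X^{1/2} \ll \cH(X) - 2X \ll_\ep X^{5/7 + \ep}.\]
\end{theorem}

The best earlier estimate known to us is $\cH(X) \ll_\ep X^{1+\ep}$, which is contained in Xiao's bound \cite{Xiao} for all monic abelian cubics. It gives $\cN(X) \ll_\ep X^{2/\sqrt{3} + \ep}$. To isolate a main term one has to bring both exponents below $1$ away from the line. We do not expect that $5/7$ and $\theta$ are the true exponents. \\

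Both theorems rest on a parametrization of the points off the line. Given an abelian $F = F_{a,b}$, let $A(F)$ be the largest absolute value of a root, and let $1/B(F)$ be the smallest.

\begin{theorem} \label{para} Let $F = F_{a,b}$ be abelian, with $a + b + 3 \neq 0$. There are coprime square-free positive integers $c_1, c_2$ and non-zero integers $x,y$ such that $a + b + 3 = c_1c_2xy$ and
\begin{equation} \label{torsor} (a-b)^2 = (c_1c_2xy)^2 + 18c_1c_2xy - 4c_1c_2^2x^3 - 4c_1^2c_2y^3 - 27. \end{equation}
Moreover, the integer $U = c_1c_2^2x^3$ satisfies
\begin{equation} \label{U size} |U| \leq 27 \max\left\{\frac{A(F)^2}{B(F)}, \frac{B(F)^2}{A(F)}\right\}, \end{equation}
and every prime which ramifies in the splitting field of $F$ divides both $b^3 - 27$ and $U(U-27)$.
\end{theorem}

As in \cite{Xiao}, we separate a cube from its cofactor and let their relative sizes decide which variables to fix. If $c_1$ or $c_2$ is large, then we fix the other three variables, and (\ref{torsor}) becomes a generalized Pell equation. If both are small, then $U$ is close to being a cube and so takes few values, and each value leaves few choices for the field. \\

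Theorem \ref{main} reduces questions about cyclic cubic fields of small regulator to questions about the family (\ref{shanks}). In this way we obtain an analogue of the theorems of Sarnak and Raulf.

\begin{theorem} \label{class} There is a constant $C_1 > 0$, given by (\ref{constants}), such that
\[\sum_{\substack{K \textup{ cyclic cubic} \\ R_K \leq (\log X)^2}} h_K = (C_1 + o(1)) \frac{X^3}{(\log X)^2} \quad \text{as } X \to \infty.\]
\end{theorem}

We can also return to the ordering by conductor. Cusick \cite{Cus} showed that $R_K \geq \frac{1}{4}(\log (f_K/2))^2$. For $\lambda > 1/4$ we put
\[\cM(X, \lambda) = \#\{K \text{ cyclic cubic} : f_K \leq X,\ R_K \leq \lambda (\log f_K)^2\}.\]
The corresponding problem for the Pell equation was posed by Hooley \cite{Hoo}, who solved it in an initial range; see also Fouvry \cite{Fou}.

\begin{theorem} \label{hooley} There is a constant $C_2 > 0$, given by (\ref{constants}), such that for fixed $\lambda > 1/4$ and $\ep > 0$ we have
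\[\cM(X,\lambda) = (C_2 + o(1))X^{1/2} + O_{\lambda,\ep}\left(X^{\theta\sqrt{\lambda} + \ep}\right) \quad \text{as } X \to \infty.\]
\end{theorem}

This is an asymptotic formula for $1/4 < \lambda < 39/100$. Cohn \cite{Cohn} proved that there are $\asymp X$ cyclic cubic fields with $f_K \leq X$. Hence for every $\lambda < 39/25$, almost all cyclic cubic fields ordered by conductor satisfy $R_K > \lambda(\log f_K)^2$. \\

We prove Theorem \ref{para} in Section \ref{sec para}, where we also dispose of four exceptional curves. Section \ref{sec box} contains the main counting argument and the proof of Theorem \ref{box}. We deduce Theorem \ref{main} in Section \ref{sec reg}, and Theorems \ref{class} and \ref{hooley} in Section \ref{sec cons}. From now on implied constants may depend on $\ep$, whose value may change from line to line.

\section{Parametrizing abelian cubic units}
\label{sec para}

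The construction is Hilbert's Theorem 90, normalized by taking real cube roots.

\subsection{Proof of Theorem \ref{para}}
Let $K$ be the splitting field of $F$. Label the roots so that $|\eta_0| \leq |\eta_1| \leq |\eta_2|$, and read indices modulo $3$. Their product is $1$, so
\begin{equation} \label{roots} |\eta_0| = \frac{1}{B(F)}, \quad |\eta_1| = \frac{B(F)}{A(F)}, \quad |\eta_2| = A(F). \end{equation}
The Galois group contains both $3$-cycles, and in particular the map $\eta_i \mapsto \eta_{i+1}$. Let $\beta_i$ be the real cube root of $\eta_i/\eta_{i-1}$. Then $\beta_0\beta_1\beta_2 = 1$, and
\[\beta_i/\beta_{i+1} = \eta_i,\]
because both sides are real and have cube $\eta_i^2/(\eta_{i-1}\eta_{i+1})$. Put
\[s = \sum_i \beta_i, \quad t = \sum_i \beta_i^{-1}, \quad U = s^3, \quad V = t^3, \quad h = a+b+3.\]
The $\beta_i$ are the roots of $T^3 - sT^2 + tT - 1$. Since $a = \sum \eta_i$ and $b = \sum \eta_i^{-1}$, we have $st = h$. Newton's identities give
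\begin{equation} \label{UV} U = \Tr_{K/\bQ}(\eta_1/\eta_0) + 3h - 3, \quad V = \Tr_{K/\bQ}(\eta_0/\eta_1) + 3h - 3. \end{equation}
Thus $U$ and $V$ are rational integers with $UV = h^3 \neq 0$. Write $U = c_1c_2^2x^3$ with $c_1, c_2$ positive, coprime and square-free. The cube-free part of $V$ is then $c_1^2c_2$, so $V = c_1^2c_2y^3$ and $h = c_1c_2xy$. \\

Next, we have
\[\prod_i (\beta_i - \beta_{i+1}) = \prod_i (\eta_i - 1) = -F(1) = a - b.\]
On squaring and using (\ref{disc}) we find
\begin{equation} \label{new disc} (a-b)^2 = \Delta(s,t) = h^2 + 18h - 4U - 4V - 27, \end{equation}
which is (\ref{torsor}). By (\ref{roots}), the numbers $|\beta_i|^3$ are $1/(A(F)B(F))$, $B(F)^2/A(F)$ and $A(F)^2/B(F)$. The first of these is the smallest, and (\ref{U size}) follows. \\

Finally, let $p$ ramify in $K$, and let $\fp$ be the prime above it. Since $p$ is totally ramified, the $\eta_i$ have a common residue $\zeta \in \bF_p$ modulo $\fp$, and $\zeta^3 = 1$. Hence $b \equiv 3\zeta^2 \pmod p$, so that $p \mid b^3 - 27$. By (\ref{UV}) we also have
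\[U \equiv 3h \equiv 9(1 + \zeta + \zeta^2) \pmod{p}.\]
The right hand side is $27$ if $\zeta = 1$, and $0$ otherwise. This proves the theorem. \qed

\subsection{Exceptional curves}
We keep the notation $h, U, V$ for the integers just attached to $F$. As $F$ is irreducible we have $a \neq b$, so the real numbers $\beta_i$ are distinct. Therefore $s^2 - 3t = \frac12\sum(\beta_i - \beta_{i+1})^2$ is positive, and likewise $t^2 - 3s > 0$. Multiplying by $s$ and by $t$ gives
\begin{equation} \label{nondeg} U \neq 3h, \quad V \neq 3h. \end{equation}
The other degeneracies that we shall meet are covered by the next lemma.

\begin{lemma} \label{exceptional} For $H \geq 1$, there are $O(H^{1/2})$ abelian $F_{a,b}$ with $|a|,|b| \leq H$ and $h \neq 0$ which satisfy one of
\[b = 3, \quad U = 27, \quad U = 4h, \quad V = 4h.\]
\end{lemma}

\begin{proof} We have
\begin{equation} \label{b=3} \Delta(a,3) = \Delta(3,a) = -(a-3)^2(4a+15). \end{equation}
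So if $b = 3$ then $-4a-15$ is a square, which leaves $O(H^{1/2})$ values of $a$. If $U = 27$ then $s = 3$, and $t = h/3$ is an integer because $t^3 = V$. By (\ref{new disc}) and (\ref{b=3}), $-4t-15$ is a square. If $U = 4h$ then $V = h^2/4$, and (\ref{new disc}) reads $(a-b)^2 = 2h - 27$. The same equation results when $V = 4h$. In each of the last three cases there are $O(H^{1/2})$ values of $h$, and $h$ determines $a+b$ and $(a-b)^2$.
\end{proof}

\section{Counting abelian cubic units by box height}
\label{sec box}

We use two bounds of divisor type. The first goes back to Estermann \cite{Est}; see also \cite[Lemma 3.5]{VW}.

\begin{lemma} \label{pell} Let $E, N$ be non-zero integers with $|E|, |N| \leq H$. The equation $u^2 - Ev^2 = N$ has $O(H^\ep)$ integer solutions with $|u|, |v| \leq H$.
\end{lemma}

\begin{lemma} \label{fields} Let $N$ be a non-zero integer with $|N| \leq H$. There are $O(H^\ep)$ abelian $F = F_{a,b}$ with $A(F) \leq H$ whose splitting field is ramified only at primes dividing $N$.
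\end{lemma}

\begin{proof} Cyclic cubic fields correspond to conjugate pairs of primitive cubic Dirichlet characters, so at most $3^{\omega(N)} \ll H^\ep$ fields occur. In each of them the logarithmic embedding maps the units of norm one injectively onto a plane lattice. Only finitely many cubic integers have all conjugates at most $2$ in absolute value, so the shortest vector of this lattice has length $\gg 1$, uniformly in the field. A disc of radius $O(\log 2H)$ therefore contains $O((\log 2H)^2)$ lattice points.
\end{proof}

For $A, B \geq 1$ let $N(A,B)$ be the number of abelian $F = F_{a,b}$ with
\[a+b+3 \neq 0, \quad A/2 < A(F) \leq A, \quad B/2 < B(F) \leq B.\]
Inverting the roots exchanges $F_{a,b}$ and $F_{b,a}$, so $N(A,B) = N(B,A)$.

\begin{proposition} \label{key} For $1 \leq B \leq A$ we have
\[N(A,B) \ll A^\ep \min\left\{B,\ A^{5/6}B^{-1/6}\right\}.\]
\end{proposition}

\begin{proof} The polynomials counted have $|a| \leq 3A$ and $|b| \leq 3B$. By (\ref{roots}) they also have $A(F) \leq B(F)^2$, so we may assume that $A \ll B^2$. Both terms in the minimum are then $\gg A^{1/2}$, and we may discard the polynomials of Lemma \ref{exceptional}. \\

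Now $b \neq 3$. By Theorem \ref{para} and Lemma \ref{fields} with $N = b^3 - 27$, each value of $b$ arises from $O(A^\ep)$ polynomials. This gives the first bound. \\

For the second bound put $M = (A^2/B)^{1/3}$, and let $Z \geq 1$ be a parameter. Suppose first that $c_1, c_2 \leq Z$. By (\ref{U size}) we have $0 < |x| \ll M(c_1c_2^2)^{-1/3}$, so the number of possible values of $U$ is
\[\ll \sum_{c_1, c_2 \leq Z} \frac{M}{c_1^{1/3}c_2^{2/3}} \ll MZ.\]
Since $U \neq 0, 27$, Lemma \ref{fields} applies with $N = U(U-27)$. This case therefore contributes $O(A^\ep MZ)$. \\

Suppose next that $c_1 > Z$. Then $0 < |c_2xy| = |h|/c_1 \ll A/Z$, so there are $O(A^{1+\ep}/Z)$ possible triples $(c_2,x,y)$. Fix one of them, and set
\[E = c_2y^2(c_2x^2 - 4y), \quad P = c_2x(2c_2x^2 - 9y).\]
Equation (\ref{torsor}) says that $(a-b)^2 = Ec_1^2 - 2Pc_1 - 27$. Completing the square, we obtain
\begin{equation} \label{conic} (Ec_1 - P)^2 - E(a-b)^2 = P^2 + 27E = 4c_2(c_2x^2 - 3y)^3. \end{equation}
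Observe that $U/h = c_2x^2/y$. Hence $E \neq 0$, as the case $U = 4h$ has been discarded, and the right hand side of (\ref{conic}) is non-zero by (\ref{nondeg}). All the quantities in (\ref{conic}) are bounded by a fixed power of $2A$. So Lemma \ref{pell} leaves $O(A^\ep)$ choices for the pair $(c_1, a-b)$, and each choice determines $a$ and $b$. This case contributes $O(A^{1+\ep}/Z)$. \\

The case $c_2 > Z$ is handled in the same way, after exchanging $(c_1, x, U)$ with $(c_2, y, V)$. Altogether
\[N(A,B) \ll A^{1/2} + A^\ep\left(MZ + A/Z\right).\]
We take $Z = (A/M)^{1/2} = (AB)^{1/6}$, for which $MZ = A/Z = A^{5/6}B^{-1/6}$.
\end{proof}

\subsection{Proof of Theorem \ref{box}}
Since $S_n(\pm 1)$ is odd, $S_n$ is irreducible. Its discriminant is $g(n)^2$, where
\[g(n) = n^2 + 3n + 9.\]
The line $a+b+3 = 0$ thus contributes $2X + O(1)$ to $\cH(X)$. The remaining polynomials have $A(F), B(F) \leq X+1$. For $B \leq A$, Proposition \ref{key} gives
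\[N(A,B) \ll A^\ep B^{1/7}\left(A^{5/6}B^{-1/6}\right)^{6/7} = A^{5/7+\ep},\]
and the upper bound follows on summing over dyadic $A$ and $B$. \\

For the lower bound take $b = 3$ and $a = -(j^2+j+4)$ with $j \geq 2$. Then $a+b+3 \neq 0$ and $F_{a,b}(\pm 1) \neq 0$. The discriminant is a square by (\ref{b=3}), since $-4a-15 = (2j+1)^2$. There are $\gg X^{1/2}$ such polynomials with $|a| \leq X$. \qed

\section{Counting cyclic cubic fields by regulator}
\label{sec reg}

For an abelian $F = F_{a,b}$, let $R(F)$ be the regulator of the group generated by its roots. If $\mu = \log A(F)$ and $\nu = \log B(F)$, then (\ref{roots}) gives
\begin{equation} \label{R(F)} R(F) = \mu^2 - \mu\nu + \nu^2. \end{equation}
Let $\cP(X)$ be the set of abelian $F_{a,b}$ with $R(F_{a,b}) \leq (\log X)^2$. As $(\mu+\nu)^2 \leq 4R(F)$, its members satisfy
\begin{equation} \label{AB} A(F)B(F) \leq X^2. \end{equation}

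\begin{proposition} \label{units} The set $\cP(X)$ consists of $2X + O(1)$ polynomials $S_n$ and $O(X^{\theta+\ep})$ others.
\end{proposition}

\begin{proof} For $n \geq 0$ the roots of $S_n$ are $\rho$, $-1/(\rho+1)$ and $-(\rho+1)/\rho$, where $n+1 < \rho < n+2$. So $A(S_n) = \rho$ and $B(S_n) = \rho+1$, and (\ref{R(F)}) yields
\begin{equation} \label{R(Sn)} \log(n+1) < R(S_n)^{1/2} < \log(n+3). \end{equation}
The roots of $S_{-n-3}$ are the inverses of those of $S_n$, and the first assertion follows. \\

For $B \leq A$, Proposition \ref{key} gives
\[N(A,B) \ll A^\ep B^{4/13}\left(A^{5/6}B^{-1/6}\right)^{9/13} = A^\ep (A^3B)^{5/26}.\]
On the other hand,
\[52(\mu^2 - \mu\nu + \nu^2) - 3(3\mu+\nu)^2 = (5\mu - 7\nu)^2 \geq 0.\]
Hence $A^3B \ll X^{\sqrt{52/3}}$ whenever $N(A,B)$ counts a member of $\cP(X)$. By (\ref{AB}) there are $O((\log 2X)^2)$ dyadic pairs $(A,B)$ to consider. Since $\frac{5}{26}\sqrt{52/3} = \theta$, the second assertion follows.
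\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $K$ be a cyclic cubic field, with Galois group generated by $\sigma$. Its unit group is the product of $\{\pm 1\}$ and the group of units of norm one. The latter is a torsion-free module over
\[\bZ[\sigma]/(1 + \sigma + \sigma^2) \cong \bZ[\zeta_3].\]
This ring is a principal ideal domain, so the module is free of rank one. Let $\eta$ be a generator. For non-zero $\gamma \in \bZ[\zeta_3]$, the conjugates of $\eta^\gamma$ generate a subgroup of index $|\gamma|^2$, so the minimal polynomial $F$ of $\eta^\gamma$ has
\[R(F) = |\gamma|^2 R_K.\]
We call $F$ \emph{fundamental} if $|\gamma| = 1$. As $\bZ[\zeta_3]$ has six units, each field has exactly two fundamental polynomials, of the form $F_{a,b}$ and $F_{b,a}$. Thus $2\cN(X)$ is the number of fundamental members of $\cP(X)$. \\

If $F \in \cP(X)$ is not fundamental, then $|\gamma|^2 \geq 3$, and the minimal polynomial of $\eta$ lies in $\cP(X^{1/\sqrt3})$. Moreover $|\gamma|^2 \ll (\log X)^2$, since $R_K \gg 1$. By Proposition \ref{units}, the number of such $F$ is
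\begin{equation} \label{nonfund} O\left(X^{1/\sqrt3}(\log X)^2\right). \end{equation}
As $1/\sqrt3 < \theta$, both parts of the theorem now follow from Proposition \ref{units}. \qed

\begin{remark} \label{regular} Call an integer $n \geq 0$ \emph{regular} if $S_n$ is fundamental. Distinct regular integers give distinct fields $K_n$, and then $R_{K_n} = R(S_n)$. By (\ref{R(Sn)}) and (\ref{nonfund}), only $O(X^{3/5})$ integers $0 \leq n \leq X$ fail to be regular.
\end{remark}

\section{Some arithmetic consequences}
\label{sec cons}

Unless stated otherwise, $n$ now denotes a non-negative integer. Let $f_n$ be the conductor of $K_n$, and let $\kappa(n)$ be the index of $\bZ[T]/(S_n)$ in the ring of integers of $K_n$. Comparing discriminants gives
\[g(n) = \kappa(n)f_n.\]
Let $d(n)$ be the largest square-full divisor of $g(n)$. Define a multiplicative function $\psi$ on square-full numbers by $\psi(p^2) = p$ and $\psi(p^j) = p^j$ for $j \geq 3$. Sums over $d$ will run over square-full numbers.

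\begin{lemma} \label{index} Let $Y \geq 1$.
\begin{itemize}
\item[(a)] The index $\kappa(n)$ divides $27\psi(d(n))$.
\item[(b)] For each $d$, the number of $n \leq Y$ with $d \mid g(n)$ is $O(2^{\omega(d)}(1 + Y/d))$.
\item[(c)] The number of $n \leq Y$ with $d(n) > Y$ is $O(Y^{2/3+\ep})$.
\end{itemize}
\end{lemma}

\begin{proof} We have $4g(n) = (2n+3)^2 + 27$. So $g(n)$ is odd and not divisible by $81$, and $g$ has at most two roots modulo any power of a prime $p > 3$. This proves (b), and also (a) at the primes $2$ and $3$. \\

A root $\rho$ of $S_n$ satisfies $(\rho - \zeta_3)^3 = (n - 3\zeta_3)(\rho^2 + \rho)$, and the same holds with $\zeta_3^2$ in place of $\zeta_3$. Hence $(n - 3\zeta_3)/(n - 3\zeta_3^2)$ is a cube in $K_n(\zeta_3)$. Its numerator and denominator have product $g(n)$, and are coprime away from $3$. If $p > 3$ divides $g(n)$ exactly once or twice, it follows that $p$ ramifies in $K_n$, so that $p \mid f_n$. This proves (a). \\

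For (c), write $d(n) = u^2v^3$ and $g(n) = e\,d(n)$. Then $(uv)^2(ev) = g(n) \ll Y^2$, so $uv \ll Y^{2/3}$ or $ev \ll Y^{2/3}$. In the first case we fix $u,v$ and apply (b). In the second we fix $e,v$ and apply Lemma \ref{pell} to $(2n+3)^2 - 4ev^3u^2 = -27$. Either way there are $O(Y^{2/3+\ep})$ pairs, and each gives $O(Y^\ep)$ values of $n$.
\end{proof}

If $\kappa(n)$ has a prime factor exceeding $P \geq 3$, then $d(n) > P^2$. There are $O(D^{1/2})$ square-full numbers up to $D$, so the lemma shows that
\begin{equation} \label{tail} \#\{n \leq Y : \kappa(n) \text{ has a prime factor} > P\} \ll YP^{-1/2} + Y^{3/4}. \end{equation}

For $n \in \bZ_p$ with $g(n) \neq 0$, let $\kappa_p(n)$ be the index of $\bZ_p[T]/(S_n)$ in its maximal order. Put
\[L_p(n) = (1 - p^{-1})^{-2}, \quad (1 + p^{-1} + p^{-2})^{-1}, \quad \text{or} \quad 1,\]
according as $\bQ_p[T]/(S_n)$ is split, an unramified field, or a ramified field. By Krasner's lemma both functions are locally constant away from the zeros of $g$. For $n \in \bZ$ we have $\kappa(n) = \prod_p \kappa_p(n)$. The constants in Theorems \ref{class} and \ref{hooley} are
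\begin{equation} \label{constants} C_1 = \frac{1}{12}\prod_p \int_{\bZ_p} \frac{L_p(n)}{\kappa_p(n)}\,dn, \qquad C_2 = \prod_p \int_{\bZ_p} \kappa_p(n)^{1/2}\,dn. \end{equation}
By Lemma \ref{index}, the factors of $C_2$ are $1 + O(p^{-3/2})$. To treat $C_1$, let $r_p(n) + 1$ be the number of distinct roots of $S_n$ in $\bF_p$, and let $e_p(n)$ be the indicator function of the condition $p \mid g(n)$. Then
\begin{equation} \label{log L} \log L_p(n) = \frac{r_p(n)}{p} + O\left(\frac{e_p(n)}{p} + \frac{1}{p^2}\right). \end{equation}
Both $r_p$ and $e_p$ have period $p$, and $e_p$ has mean at most $2/p$. Each element of $\bF_p$ other than $0, -1$ is a root of $S_n$ for exactly one $n$ modulo $p$, while $0$ and $-1$ are never roots. So $r_p$ has mean $-2/p$. The factors of $C_1$ are therefore $1 + O(p^{-2})$, and both products converge to positive numbers.

\subsection{Proof of Theorem \ref{class}}
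If $\chi$ is a cubic character attached to $K$, the class number formula reads
\begin{equation} \label{cnf} 4h_KR_K = f_K|L(1,\chi)|^2. \end{equation}
Let $F \in \cP(X)$ have splitting field $K$. By (\ref{roots}) its discriminant is at most $(8A(F)B(F))^2$, so (\ref{AB}) gives $f_K \leq 8X^2$. Hence $h_K \ll X^{2+\ep}$, and any set of $O(X^{\theta+\ep})$ fields makes a negligible contribution to the sum. By Theorem \ref{main} it suffices to consider the fields $K_n$ with $n \leq X$ regular. \\

We use a result of Granville and Soundararajan \cite[Proposition 2.2]{GS}. For fixed $J \geq 1$, all but $O(Q^{2/J})$ primitive characters of conductor at most $Q$ satisfy
\[L(1,\chi) = (1 + o(1))\prod_{p \leq (\log Q)^J}\left(1 - \frac{\chi(p)}{p}\right)^{-1}\]
uniformly as $Q \to \infty$. Take $Q = 8(X+3)^2$ and $J = 8$, and put
\[z = (\log Q)^8, \quad W(n) = \frac{1}{\kappa(n)}\prod_{p \leq z} L_p(n).\]
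By (\ref{cnf}), (\ref{R(Sn)}) and Remark \ref{regular}, all but $O(X^{3/5})$ integers $n \leq X$ are regular and satisfy
\[h_{K_n} = (1 + o(1))\frac{n^2}{4(\log n)^2}W(n).\]
Since $W(n) \ll X^\ep$, the theorem will follow by partial summation once we show that, for each fixed $0 < \xi \leq 1$, the mean of $W(n)$ over $n \leq \xi X$ tends to $12C_1$. All means below are taken over this range. \\

Fix $P \geq 3$ and put $W_P(n) = \prod_{p \leq P} L_p(n)/\kappa_p(n)$. This function is bounded and almost everywhere continuous on $\prod_{p \leq P}\bZ_p$. Its mean therefore tends to the partial product of $12C_1$ over $p \leq P$. We compare it with $W$ in two steps. \\

First, the mean squares of $W$ and $W_P$ are $O(1)$ for large $X$, with a constant independent of $P$. Indeed, by (\ref{log L}) the function $L_p^2$ has a majorant of period $p$ and mean $1 + O(p^{-2})$. The primes $p \leq \frac12\log X$ have product $o(X)$, so the Chinese remainder theorem applies to them. The primes between $\frac12\log X$ and $z$ contribute a bounded factor, by Mertens' theorem. \\

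Second, periodicity modulo products of two primes shows that the mean square of $\sum_{P < p \leq z} r_p(n)/p$ is $O(1/P) + o(1)$. The mean of $\sum_{P < p \leq z} e_p(n)/p$ is also $O(1/P) + o(1)$. Together with (\ref{tail}) and (\ref{log L}), these bounds give
\[W(n) = \left(1 + O(P^{-1/4})\right)W_P(n)\]
outside a proportion $O(P^{-1/2}) + o(1)$ of the integers $n$. \\

By the Cauchy--Schwarz inequality, the mean of $|W - W_P|$ is $O(P^{-1/4}) + o(1)$. We let $X \to \infty$ and then $P \to \infty$ to finish the proof. \qed

\subsection{Proof of Theorem \ref{hooley}}
Put $Y = X^{\sqrt\lambda}$. The fields counted by $\cM(X,\lambda)$ have $R_K \leq (\log Y)^2$. Consider the integers $n$ such that
\begin{equation} \label{conditions} g(n) \leq \kappa(n)X, \quad R(S_n) \leq \lambda\left(\log\frac{g(n)}{\kappa(n)}\right)^2. \end{equation}
By (\ref{R(Sn)}) they all satisfy $n \leq Y$. Theorem \ref{main} and Remark \ref{regular} show that their number is $\cM(X,\lambda) + O(Y^{\theta+\ep})$. \\

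Fix a positive integer $k$. By (\ref{tail}), the integers $n$ with $\kappa(n) = k$ have natural density
\[\delta(k) = \prod_p \operatorname{meas}\left\{n \in \bZ_p : \kappa_p(n) = p^{v_p(k)}\right\}.\]
For these $n$ the second condition in (\ref{conditions}) holds as soon as $n$ is large, by (\ref{R(Sn)}) and the assumption $\lambda > 1/4$. They therefore contribute $(\delta(k) + o(1))(kX)^{1/2}$. \\

Now let $D \geq 1$, and suppose that $n$ satisfies (\ref{conditions}) and $\kappa(n) > 27D$. Part (a) of Lemma \ref{index} gives $d(n) > D$ and $n^2 \leq 27\psi(d(n))X$. By parts (b) and (c), the number of such $n$ is
\begin{align*}
&\ll Y^{2/3+\ep} + \sum_{D < d \leq Y} 2^{\omega(d)}\left(1 + \frac{(\psi(d)X)^{1/2}}{d}\right) \\
&\ll Y^{2/3+\ep} + X^{1/2}\sum_{d > D}\frac{2^{\omega(d)}\psi(d)^{1/2}}{d}.
\end{align*}
The last sum is the tail of a series whose Euler factors are $1 + O(p^{-3/2})$, so it tends to $0$ as $D \to \infty$. Since $\sum_k \delta(k)k^{1/2} = C_2$, the theorem follows. \qed

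\end{document}
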